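# A short proof that Sturmian groupoids and their C\*-algebras have dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix proved that the groupoid of a one-sided Sturmian subshift has dynamic asymptotic dimension one, and that its C\*-algebra has nuclear dimension one. We prove both statements directly. A suitable multiple of the factor map onto the circle rotates very slowly, and cutting the circle at two opposite points gives the two subgroupoids by an explicit formula. The nuclear dimension bound then follows from one identity and the pigeonhole principle, without the Guentner–Willett–Yu theorem. Separately, we give a short proof of Brix's description of the cover.

## 1. Introduction

Let $\alpha\in(0,1)$ be irrational. Let $\mathcal G_\alpha$ be the groupoid of the cover of the one-sided Sturmian subshift $X_\alpha$, and let $\mathcal O_\alpha=C^*(\mathcal G_\alpha)$. Definitions are recalled in Section 2.

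**Theorem A** (Brix [3, Theorem 5.10 and Corollary 5.11]). *For every irrational $\alpha\in(0,1)$,*
$$\operatorname{dad}(\mathcal G_\alpha)=1\qquad\text{and}\qquad \dim_{\rm nuc}(\mathcal O_\alpha)=1 .$$

### Previous proofs

Brix first determines the cover, and then uses uniform recurrence to control products of arrows. He and Wei [9, 10] extended the result to minimal, and then to surjective aperiodic, subshifts with finitely many left special points. Evington and Sibbel [6] proved $\operatorname{dad}=1$ for the product of a surjective local homeomorphism with an infinite minimal system. Borel analogues appear in [5, Lemma 8.3] and [7].

The simplest proof we know of is due to Wei [15, Theorem 1.2]. It applies to every aperiodic surjective local homeomorphism of a compact zero-dimensional metrizable space. Wei applies a marker lemma to the natural extension, transfers the marker to the original space, and builds two compact open subgroupoids from first visits to the marker.

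Both Brix and Wei then bound the nuclear dimension by a theorem of Guentner, Willett and Yu [8, Theorem 8.6]. Its proof requires almost invariant partitions of unity, an analysis of the primitive ideal spaces of small subgroupoid algebras, and Winter's theorem on subhomogeneous algebras [16].

### What is new

We deduce Theorem A from the following statement. Here $K_L$ is the set of arrows with both exponents at most $L$; see (1).

**Theorem B.** *Let $T$ be a local homeomorphism of a nonempty compact metrizable space $Y$, with Deaconu–Renault groupoid $G$. Suppose that $\theta\colon Y\to\mathbb R/\mathbb Z$ is continuous and that $\theta\circ T=\theta+\alpha$, with $\alpha$ irrational.*

(a) *For each $L\ge1$ there is an open cover $Y=U_0\cup U_1$ such that each $K_L|_{U_j}$ generates a subgroupoid contained in $K_{2L}$. Moreover, $\operatorname{dad}(G)=1$.*

(b) *If $Y$ is zero-dimensional, then $\dim_{\rm nuc}C_r^*(G)\le1$.*

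(c) *If $T$ is surjective but not injective, then $\dim_{\rm nuc}C^*_r(G)\ge1$.*

The contribution is the proof, which is simpler in two respects.

1. **The subgroupoids are explicit.** They are given by formula (2), and the two inclusions they must satisfy hold by inspection. We need no marker lemma, recurrence estimate or description of the cover. We also need not check that the subgroupoids are open or closed. The bound $2L$ is independent of $\alpha$; the corresponding bound from Wei's construction is $5L-2$.

2. **The theorem [8, Theorem 8.6] is not used.** The identity (4) replaces the construction of partitions of unity. The counting argument of Lemma 2 replaces the theory of subhomogeneous algebras. This is the larger saving.

Theorem B does not contain Wei's theorem, since it assumes a rotation factor. On the other hand, part (a) allows spaces of any dimension.

Beyond the basic properties of the objects in Section 2, the proof of Theorem A quotes two standard results.

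* **Arveson's extension theorem** [1], in this form: if $F$ is a finite-dimensional C\*-subalgebra of $A$, then $\mathrm{id}_F$ extends to a completely positive contraction $A\to F$.
* A separable C\*-algebra of nuclear dimension zero is AF [17, Remark 2.2(iii)].

Several ideas have precedents. Cutting orbits to obtain small subalgebras goes back to Putnam [11], and our subgroupoids, like Wei's, are of this kind. Toms and Winter [14, Section 3] glue two such subalgebras with an approximately central function. Approximately central powers of a unitary are a familiar tool for rotation algebras [2]. The two lower bounds are standard arguments; the one for $\operatorname{dad}$ appears in [6].

## 2. Definitions

We write $\mathbb N=\{0,1,\dots\}$, and $\{t\}\in[0,1)$ for the fractional part of $t$.

**The groupoid.** Let $T$ be a local homeomorphism of a compact metrizable space $Y$. Its Deaconu–Renault groupoid is $G=\bigcup_L K_L$, where
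$$K_L=\{(x,k-l,y): 0\le k,l\le L,\ T^kx=T^ly\}.\tag{1}$$
The operations are $(x,p,y)(y,p',z)=(x,p+p',z)$ and $(x,p,y)^{-1}=(y,-p,x)$. The arrow $(x,p,y)$ has range $x$ and source $y$. The sets
$$\{(x,k-l,y):x\in V,\ y\in W,\ T^kx=T^ly\},$$
with $k,l$ fixed and $V,W$ open, form a basis for a locally compact Hausdorff étale topology. Each $K_L$ is compact and open. Hence a subset of $G$ is relatively compact exactly when it lies in some $K_L$.

The algebra $C^*_r(G)$ contains $C(Y)$ and acts faithfully on $\ell^2(G)$. The matrix entry of $a\in C_c(G)$ at $(g,g')$ is $a(gg'^{-1})$ if $g$ and $g'$ have the same source, and is $0$ otherwise. Since $G$ is amenable, $C^*(G)=C_r^*(G)$ [13, Lemmas 3.1 and 3.5].

**The two dimensions.** For $K\subseteq G$ and $U\subseteq Y$, let $K|_U$ be the set of arrows of $K$ with range and source in $U$. Then $\operatorname{dad}(G)\le d$ means the following [8, Definition 5.1]. For every open relatively compact $K\subseteq G$, the ranges and sources of $K$ are covered by open sets $U_0,\dots,U_d$ such that each $K|_{U_j}$ generates a relatively compact subgroupoid.

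For a C\*-algebra $A$, $\dim_{\rm nuc}A\le d$ means the following [17]. On every finite set, $\mathrm{id}_A$ can be approximated in norm by maps $\sum_{j=0}^d\varphi_j\psi_j$. Here $\psi_j\colon A\to F_j$ and $\varphi_j\colon F_j\to A$ are completely positive contractions, $F_j$ is finite-dimensional, and $\varphi_j$ preserves orthogonality. Our maps $\varphi_j$ will be inclusions of subalgebras.

**The subshift and its cover.** The space $X_\alpha\subseteq\{0,1\}^{\mathbb N}$ is the closure of the set of rotation codings $x(t)$, $t\in[0,1)$, where
$$x(t)_n=\lfloor t+(n+1)\alpha\rfloor-\lfloor t+n\alpha\rfloor .$$
The shift $\sigma$ satisfies $\sigma x(t)=x(\{t+\alpha\})$. For $x\in X_\alpha$ and $0\le k\le l$, put
$$P_l(x)=\{\mu\in\{0,1\}^l:\mu x\in X_\alpha\},\qquad D_{k,l}(x)=\big(x_{[0,k)},\,P_l(\sigma^kx)\big).$$
If $k\le k'$ and $l-k\le l'-k'$, then $D_{k',l'}(x)$ determines $D_{k,l}(x)$. The *cover* $\widetilde X_\alpha$ is the inverse limit of the finite sets $D_{k,l}(X_\alpha)$ along this directed order.

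The following facts are part of the general construction, for any surjective subshift [4, Section 2.1]. The map $\iota=(D_{k,l})_{k,l}\colon X_\alpha\to\widetilde X_\alpha$ has dense image. The first components define a continuous map $\pi\colon\widetilde X_\alpha\to X_\alpha$ with $\pi\iota=\mathrm{id}$. There is a surjective local homeomorphism $\tilde\sigma$ of $\widetilde X_\alpha$ with
$$\tilde\sigma\iota=\iota\sigma,\qquad \pi\tilde\sigma=\sigma\pi .$$
By definition, $\mathcal G_\alpha$ is the Deaconu–Renault groupoid of $\tilde\sigma$.

## 3. Proof of Theorem B

### (a) Dynamic asymptotic dimension

Fix $L\ge 1$. Choose an integer $q\ge1$ such that $\delta=\{q\alpha\}$ satisfies $0<\delta<1/(2L)$. Each application of $T$ advances $q\theta$ by $\delta$. For $j=0,1$, put
$$h_j(x)=\{q\theta(x)+j/2\},\qquad U_j=\{x\in Y:0<h_j(x)<1-L\delta\}.$$
The complements of $U_0$ and $U_1$ are the preimages under $q\theta$ of the disjoint closed arcs $[-L\delta,0]$ and $[\frac12-L\delta,\frac12]$. So $U_0,U_1$ form an open cover of $Y$.

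Join two points when their forward orbits meet before $h_j$ wraps around:
$$H_j=\{(x,k-l,y): k,l\in\mathbb N,\ T^kx=T^ly,\ \ h_j(x)+k\delta<1,\ \ h_j(y)+l\delta<1\}.\tag{2}$$
Directly from the definitions,
$$K_L|_{U_j}\subseteq H_j\subseteq K_{\lfloor1/\delta\rfloor}.\tag{3}$$

**Lemma 1.** *$H_j$ is a subgroupoid of $G$ containing all units.*

*Proof.* Only closure under products needs proof. In (2) we have $h_j(x)+k\delta=h_j(y)+l\delta$, because both sides equal $h_j(T^kx)$. Take $(x,k-l,y)$ and $(y,m-n,z)$, with exponents as in (2). Inverting the product if necessary, assume $l\le m$, and put $k'=k+m-l$. Then
$$T^{k'}x=T^my=T^nz,\qquad h_j(x)+k'\delta=h_j(y)+m\delta<1 .$$
So the product $(x,k'-n,z)$ lies in $H_j$. ∎

By (3) and Lemma 1, $\operatorname{dad}(G)\le1$. The multiples of $\alpha$ are dense modulo $1$, so we may take $1/(2L+1)<\delta<1/(2L)$. Then $H_j\subseteq K_{2L}$.

If $\operatorname{dad}(G)$ were $0$, then $K_1$ would generate a relatively compact subgroupoid. But that subgroupoid contains $(x,n,T^nx)$ for every $n$, so it lies in no $K_L$. This proves (a).

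### (b) The upper bound for nuclear dimension

Write $A=C_r^*(G)$.

**Lemma 2.** *Let $H\subseteq G$ be a relatively compact subgroupoid containing all units. If $b_1,\dots,b_m\in C_c(G)$ vanish off $H$ and take finitely many values, then they generate a finite-dimensional C\*-subalgebra of $A$.*

*Proof.* Cover $H$ by finitely many sets, say $N$, on each of which the source map is injective. The cosets $Hg$ then partition $G$ into sets of size at most $N$. On $\ell^2(G)$, each $b_i$ is block diagonal for this partition, and its entries lie in a fixed finite set. So, after enumerating each coset, only finitely many different $m$-tuples of blocks occur. Keeping one coset for each tuple embeds $C^*(b_1,\dots,b_m)$ in a finite direct sum of matrix algebras. ∎

Now let $Y$ be zero-dimensional. The locally constant functions in $C_c(G)$ are then dense in $A$, so it suffices to approximate the identity on a finite set $S$ of them. Fix $L\ge1$ such that all of them are supported in $K_L$. Take $q,\delta,U_j,H_j$ as in (2) and (3), now with $\varepsilon=\pi L\delta$ as small as we please.

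In $C(Y)$, put
$$u=e^{2\pi \mathrm i q\theta},\qquad f_0=\tfrac12(1-u),\qquad f_1=\tfrac12(1+u).$$
For every $a\in A$,
$$f_0af_0^*+f_1af_1^*=\tfrac12(a+uau^*).\tag{4}$$
For $a\in S$, write $a=\sum_{|p|\le L}a_p$, where $a_p$ is the restriction of $a$ to the arrows $(x,p,y)$. On these arrows $q\theta(y)=q\theta(x)+p\delta$, so $ua_pu^*=e^{-2\pi\mathrm ip\delta}a_p$. Hence the right side of (4) is within $\varepsilon\sum_p\|a_p\|$ of $a$.

Off $U_j$ we have $|f_j|=|\sin\pi h_j|\le\varepsilon$. Partition $Y$ into finitely many clopen sets on which $f_j$ varies by at most $\varepsilon$. On each piece contained in $U_j$, let $c_j$ be one of the values of $f_j$ on that piece. On the other pieces, let $c_j=0$. Then $\|c_j\|\le1$ and $\|c_j-f_j\|\le2\varepsilon$, so
$$\|c_0ac_0^*+c_1ac_1^*-a\|\le 8\varepsilon\|a\|+\varepsilon\sum_p\|a_p\|\qquad(a\in S).\tag{5}$$

The functions $c_jac_j^*$, for $a\in S$, take finitely many values and vanish off $K_L|_{U_j}\subseteq H_j$. By Lemma 2 they generate a finite-dimensional C\*-algebra $F_j\subseteq A$. Let $E_j\colon A\to F_j$ be a completely positive contraction extending $\mathrm{id}_{F_j}$. Put $\psi_j(a)=E_j(c_jac_j^*)$, and let $\varphi_j\colon F_j\to A$ be the inclusion. For $a\in S$,
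$$\varphi_0\psi_0(a)+\varphi_1\psi_1(a)=c_0ac_0^*+c_1ac_1^* .$$
Since $\varepsilon$ can be arbitrarily small, (5) proves (b).

### (c) The lower bound for nuclear dimension

Since $T$ is a surjective local homeomorphism of a compact space, the function $d(y)=|T^{-1}(y)|$ is finite, positive and locally constant. Define $v\in C_c(G)$ by $v(x,1,Tx)=d(Tx)^{-1/2}$, and $v=0$ on all other arrows. Then
$$v^*v=1,\qquad (vv^*)(x,0,x)=1/d(Tx).$$
As $T$ is not injective, $vv^*\ne1$. Every isometry in a unital AF algebra is unitary. So $C_r^*(G)$ is not AF, and its nuclear dimension is not zero. ∎

## 4. Proof of Theorem A

We need two classical facts: $X_\alpha$ factors onto the rotation, and $\sigma$ is not injective. We include their proofs.

Define continuous functions on $X_\alpha$ by
$$\tau_N(x)=\max_{0\le n\le N}\,(x_0+\dots+x_{n-1}-n\alpha).$$
On a coding the sum telescopes, giving
$$\tau_N(x(t))=t-\min_{0\le n\le N}\{t+n\alpha\}.$$
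This tends to $t$ uniformly in $t\in[0,1)$, because the multiples of $\alpha$ are dense modulo $1$. The codings are dense in $X_\alpha$, so $\tau_N$ converges uniformly on $X_\alpha$ to a continuous function $\tau$ with $\tau(x(t))=t$. The congruence $\tau\circ\sigma\equiv\tau+\alpha \pmod 1$ holds on codings, and hence everywhere. Thus $\theta=\tau\circ\pi \bmod 1$ satisfies $\theta\circ\tilde\sigma=\theta+\alpha$.

As $t\uparrow1$, we have $\lfloor t+n\alpha\rfloor\to1+\lfloor n\alpha\rfloor$ for each $n\ge1$, while $\lfloor t\rfloor=0$. So $x(t)$ converges to a point that differs from $x(0)$ exactly in coordinate $0$. Hence $\sigma$ is not injective. Since $\iota$ is injective and $\tilde\sigma\iota=\iota\sigma$, neither is $\tilde\sigma$.

All three parts of Theorem B therefore apply to $(\widetilde X_\alpha,\tilde\sigma)$. ∎

## 5. The cover

The proof of Theorem A is complete, and it did not use the structure of the cover. That structure is the other theorem of [3], and it too has a short proof.

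Let $\Lambda_\alpha=\varprojlim(X_\alpha,\sigma)\subseteq\{0,1\}^{\mathbb Z}$ be the two-sided Sturmian shift, and let $\rho(z)=z_{[0,\infty)}$. We use the same classical background as [3]; see [12, Chapter 6]:

* $\Lambda_\alpha$ is a Cantor set;
* $\sigma$ has no periodic points;
* exactly one point $\omega\in X_\alpha$ has two $\sigma$-preimages, and every other point has one.

Put $O^+=\{\sigma^n\omega:n\in\mathbb N\}$ and $O=\bigcup_k\sigma^{-k}(O^+)$.

**Theorem C** (Brix [3, Theorem 4.11 and Corollary 4.12]). *There is an equivariant embedding $\kappa\colon\Lambda_\alpha\to\widetilde X_\alpha$ with $\pi\kappa=\rho$ and*
$$\widetilde X_\alpha=\kappa(\Lambda_\alpha)\sqcup\iota(O).$$
*The isolated points are exactly the points of $\iota(O)$. The map $\pi$ is three-to-one over $O^+$, two-to-one over $O\setminus O^+$, and one-to-one elsewhere.*

*Proof.* A backward orbit branches only when it reaches $\omega$, and by aperiodicity this happens at most once. So $|\rho^{-1}(x)|$ is $2$ for $x\in O^+$ and $1$ otherwise. Likewise, $P_l(x)$ is a singleton unless $x=\sigma^n\omega$ with $n<l$. In that case it consists of two words whose longest common suffix has length $n$. In particular, *a two-element set $P_l(x)$ determines $x$.*

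Define
$$\kappa(z)_{k,l}=\big(z_{[0,k)},\{z_{[k-l,k)}\}\big).$$
This is a continuous injection of $\Lambda_\alpha$ into a product of finite sets, in which $\widetilde X_\alpha$ is closed. It agrees with $\iota\rho$ off the countable set $\rho^{-1}(O)$, and hence on a dense set. By continuity, $\kappa$ takes values in $\widetilde X_\alpha$, is equivariant, and satisfies $\pi\kappa=\rho$.

Let $y\in\widetilde X_\alpha$. The sets $V_{k,l}=\{y':y'_{k,l}=y_{k,l}\}$ form a neighbourhood basis at $y$. There are two cases.

*Case 1: some coordinate $y_{k,l}=(\mu,P)$ has $|P|=2$.* Exactly one $x\in X_\alpha$ has $D_{k,l}(x)=y_{k,l}$, because $P$ determines $\sigma^kx\in O^+$ and $\mu$ determines the rest of $x$. The open set $V_{k,l}$ meets the dense set $\iota(X_\alpha)$ only in $\iota(x)$, so $V_{k,l}=\{\iota(x)\}$. Thus $y$ is isolated and lies in $\iota(O)$. Conversely, every point of $\iota(O)$ falls under this case: if $\sigma^kx=\sigma^n\omega$, take $l>\max(k,n)$.

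*Case 2: every coordinate $y_{k,l}=(\mu,P)$ has $|P|=1$.* Given $(k,l)$, choose $x$ with $D_{k,l}(x)=y_{k,l}$, and choose $z\in\rho^{-1}(x)$. Then $\kappa(z)\in V_{k,l}$. Since $\kappa(\Lambda_\alpha)$ is closed, it contains $y$. Conversely, every point of $\kappa(\Lambda_\alpha)$ falls under this case, and none is isolated because $\Lambda_\alpha$ is a Cantor set.

This proves the decomposition and identifies the isolated points. It also gives $|\pi^{-1}(x)|=|\rho^{-1}(x)|+1_O(x)$, which is the stated count. ∎
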